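\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\full}[1]{[\![#1]\!]}

\begin{document}

\title{A short proof of uniform simplicity for proximal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gal and Gismatullin on uniform
simplicity of groups acting proximally on a linear order or extremely
proximally on a Cantor set. Both follow from one telescoping identity. The
bounds drop from six to four and from nine to seven.
\end{abstract}

\maketitle
\tableofcontents

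\section{Introduction}

A group is \textbf{$N$-uniformly simple} if, whenever $f$ and $g$ are
nontrivial elements of it, $f$ can be written using at most $N$ factors, each
conjugate to $g$ or to $g^{-1}$. The \textbf{commutator width} of a group
$\Gamma$ is the least $m$ such that $m$ commutators suffice to express any
element of the commutator subgroup $\Gamma'$. Gal and Gismatullin \cite{GG}
found two dynamical criteria for $\Gamma'$ to be uniformly simple. This note
proves both of them from scratch, under the same hypotheses and with smaller
values of~$N$.

The first criterion concerns a linear order $(I,\leq)$. Write
$\mathrm B(I,\leq)$ for the group of those order automorphisms which are the
identity outside some interval $(a,b)$ with $a,b\in I$. A subgroup is
\textbf{proximal} if, given $a<b$ and $c<d$, one of its elements $k$ satisfies
$k(a)<c<d<k(b)$.

\begin{theorem}[proved in Section \ref{sec:order}]\label{thm:order}
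If\/ $\Gamma<\mathrm B(I,\leq)$ is proximal, then $\Gamma'$ is four-uniformly
simple and has commutator width at most two.
\end{theorem}

With six in place of four, this is \cite[Theorem 1.1]{GG}. It covers, for
instance, the commutator subgroup of the Thompson group $F$. Droste and Shortt
\cite{DS} obtain the bound two for groups which are in addition closed under a
kind of infinite patching.

The second criterion concerns a Cantor set $C$; the definitions are recalled in
Section \ref{sec:Cantor}.

\begin{theorem}[proved in Section \ref{sec:Cantor}]\label{thm:Cantor}
If\/ $\Gamma<\homeo(C)$ is an extremely proximal topological full group, then
$\Gamma'$ is seven-uniformly simple and has commutator width at most three.
\end{theorem}

With nine in place of seven, this is \cite[Theorem 5.1]{GG}. In Section
\ref{sec:trees} we deduce the statements on Neretin groups, Higman--Thompson
groups and groups almost acting on trees \cite[Theorems 1.2 and 1.3]{GG}, again
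with the bound seven. Six and nine are the best earlier bounds known to us in
this generality; see \cite{HL} for a recent overview.

Let us explain where the proof becomes shorter. The arguments of Burago, Ivanov
and Polterovich \cite[Section 2.2]{BIP}, of \cite[Section 2]{GG}, and of Guelman
and Liousse \cite[Sections 2--4]{GL} have two stages. One first reduces an
arbitrary product of commutators to a product of two, an idea going back to
Dennis and Vaserstein \cite{DV}. One then converts commutators into conjugates
of a displacing element $t$. We need no first stage: Lemma \ref{lem:key} writes
the whole product at once as $[u,t][v,t]$, and this single formula bounds both
the commutator width and the number of conjugates. It takes the place of all
five statements of \cite[Section 2]{GG}. On the Cantor set, moreover, one
extension lemma supplies all the auxiliary elements of $\Gamma'$, which in
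\cite{GG} are constructed one by one.

The ingredients of Lemma \ref{lem:key} are known. The telescoping step, and the
case of a single commutator, are in \cite[Section 2.2]{BIP}; see also \cite{BI},
\cite[Proposition 3.1]{GL} and, for related computations in wreath products,
\cite[Section 4]{IS}. That every element of a commutator subgroup is a single
``long commutator'' is a textbook exercise \cite[Chapter 2]{Ro}. Our observation
is that the argument for one commutator works equally well for a long one.

\section{The telescoping identity}\label{sec:key}

We write $\cj gh=ghg^{-1}$ and
$[g,h]=\cj gh\cdot h^{-1}=g\cdot\cj h{g^{-1}}$. Let $\Gamma$ be a group of
permutations of a set, acting on the left. The \textbf{support} $\supp(g)$ is
the set of points moved by $g$, and $\Gamma_W$ is the subgroup of elements with
support in $W$. A set $W$ is \textbf{wandering} for $t\in\Gamma$ if the sets
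$t^i(W)$, $i\geq0$, are pairwise disjoint.

\begin{lemma}\label{lem:key}
If\/ $W$ is wandering for $t\in\Gamma$, then every $f\in(\Gamma_W)'$ has the form
\[
f=[u,t][v,t]\qquad\text{with }u,v\in\Gamma.
\]
The equality persists if $u$ and $v$ are replaced by any elements which agree
with them on $\supp(t)$.
\end{lemma}

\begin{proof}
For $x_0,\dots,x_n\in\Gamma_W$ put
$\langle x_0,\dots,x_n\rangle=\prod_{i=0}^n\cj{t^i}{x_i}$. The $i$-th factor is
supported in $t^i(W)$, so such tuples multiply coordinatewise, and conjugation
by $t$ shifts them one place to the right. Suppose that $x_n\cdots x_0=1$, and
let $p=\langle p_0,\dots,p_n\rangle$, where $p_i=x_i\cdots x_0$. As $p_n=1$,
\begin{equation}\label{eq:tel}
[p,t]=\langle p_0,\ p_1p_0^{-1},\ \dots,\ p_np_{n-1}^{-1}\rangle
=\langle x_0,\dots,x_n\rangle.
\end{equation}

Write $f$ as a product of commutators in $\Gamma_W$, and split each of them into
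three factors: $[b,c]=b\cdot c\cdot(cb)^{-1}$. Read backwards, these three
factors multiply to $1$. Hence $f=a_1\cdots a_n$ with $a_i\in\Gamma_W$ and
$a_n\cdots a_1=1$. Now
\[
f=\langle f,a_1^{-1},\dots,a_n^{-1}\rangle\,\langle 1,a_1,\dots,a_n\rangle,
\]
and \eqref{eq:tel} applies to both tuples.

The last assertion holds because $\cj ut$ depends only on the restriction of $u$
to $\supp(t)$.
\end{proof}

\section{Proximal actions on linear orders}\label{sec:order}

In this section an interval is a set $(a,b)$ with $a<b$ in $I$. Proximality
implies that $\Gamma$ can move any interval into any other, and (unless $I$ is a
single point) that $I$ has no greatest element.

\begin{proof}[Proof of Theorem \ref{thm:order}]
We begin with a standard remark.
\begin{itemize}
\item[$(*)$] On any interval $(c,d)$, any $k\in\Gamma$ agrees with an element of
$\Gamma'$.
\end{itemize}
Indeed, take $e>d$ and $w\in\Gamma$ moving $\supp(k)$ into $(d,e)$. Then
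$[k,w]=k\cdot\cj w{k^{-1}}$ agrees with $k$ on $(c,d)$.

Let $f,g\in\Gamma'$ with $g\neq1$. Finitely many supports lie in a common
interval, so $f\in(\Gamma_W)'$ for some interval $W$. Pick a point $a$ moved by
$g$. The sequence $g^i(a)$ is strictly monotone, so the interval $U$ with ends
$a$ and $g(a)$ is wandering for $g$. By proximality and $(*)$, some
$k\in\Gamma'$ satisfies $k(U)\supseteq W$. Thus $W$ is wandering for
$t=\cj kg$, and Lemma \ref{lem:key} gives
\[
f=[u,t][v,t]=\cj ut\cdot t^{-1}\cdot\cj vt\cdot t^{-1}.
\]
Applying $(*)$ to an interval containing $\supp(t)$, we may take
$u,v\in\Gamma'$. So, within $\Gamma'$, the element $f$ is a product of two
commutators, and of four conjugates of $g^{\pm1}$.
\end{proof}

\section{Extremely proximal full groups}\label{sec:Cantor}

Let $\Gamma$ act by homeomorphisms on a Cantor set $C$. By a
\textbf{$\Gamma$-map} we mean a homeomorphism between clopen subsets of $C$
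which agrees, near each point of its domain, with some element of $\Gamma$. The
$\Gamma$-maps $C\to C$ form the \textbf{topological full group} $\full\Gamma$.
Call a subset of $C$ \textbf{small} if it is clopen, nonempty and different from
$C$. The hypotheses of Theorem \ref{thm:Cantor}, in force for this section, are:
\begin{itemize}
\item $\Gamma<\homeo(C)$ is full, that is, $\Gamma=\full\Gamma$;
\item $\Gamma$ is \textbf{extremely proximal}, that is, for all small $P$ and
$Q$ some $\gamma\in\Gamma$ satisfies $\gamma(P)\subsetneq Q$.
\end{itemize}

Two small sets are \textbf{apart} if they are disjoint and their union is
small. If a homeomorphism $g$ moves a point, then this point has a small
neighbourhood $U$ which is apart from $g(U)$. The role of $(*)$ is now played by
the following lemma. It rests on the familiar fact that a $3$-cycle is a
commutator of transpositions, used also in \cite[Lemma 5.2]{GG}.

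\begin{lemma}\label{lem:ext}
Every $\Gamma$-map $\varphi\colon A\to B$ between small sets extends to an
element of\/ $\Gamma'$.
\end{lemma}

\begin{proof}
Suppose first that $A$ and $B$ are apart, and take $\gamma\in\Gamma$ with
$\gamma(A)$ disjoint from $A\cup B$. Let $\sigma$ exchange $A$ and $B$ by
$\varphi^{\pm1}$, let $\tau$ exchange $A$ and $\gamma(A)$ by $\gamma^{\pm1}$,
and let each fix all other points. These involutions lie in $\Gamma$ by
fullness, and $[\sigma,\tau]=\sigma\tau\sigma\tau$ equals $\varphi$ on $A$.

In general, two distinct points $x\notin A$ and $y\notin B$ have small
neighbourhoods $P$ and $Q$ such that consecutive terms of $A,P,Q,B$ are apart.
Take $\alpha,\beta\in\Gamma$ with $\alpha(A)\subseteq P$ and
$\beta(B)\subseteq Q$. Then $\varphi$ is the composite
\[
A\xrightarrow{\ \alpha\ }\alpha(A)\xrightarrow{\ \beta\varphi\alpha^{-1}\ }
\beta(B)\xrightarrow{\ \beta^{-1}\ }B,
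\]
and the first case applies to each arrow.
\end{proof}

The reduction made in the first two steps below is that of
\cite[Lemmata 5.2(3) and 5.3]{GG}.

\begin{proof}[Proof of Theorem \ref{thm:Cantor}]
Let $f,g\in\Gamma'$ be nontrivial. Choose small sets $U$ and $V$ which are apart
from $g(U)$ and $f(V)$, respectively.

\smallskip
\emph{Step 1: a conjugate of $g$ agrees with $f$ on $V$.}
Take $\gamma\in\Gamma$ with $\gamma(V)\subseteq U$. The map equal to $\gamma$ on
$V$ and to $g\gamma f^{-1}$ on $f(V)$ is a $\Gamma$-map from $V\cup f(V)$ onto a
subset of $U\cup g(U)$. By Lemma \ref{lem:ext} it extends to some
$k\in\Gamma'$. On $V$ we have $kf=gk$, so $g_0=k^{-1}gk$ agrees with $f$ there.
Thus $f=g_0f_0$, where $f_0\in\Gamma'$ fixes $V$ pointwise.

\smallskip
\emph{Step 2: $f_0\in(\Gamma_W)'$ for a small set $W$.}
Take $\delta\in\Gamma$ with $\delta(V)\subsetneq V$. The map $\psi$ equal to
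$\delta$ on $V$ and to the identity elsewhere is a $\Gamma$-map from $C$ onto a
small set $W$. Send $x\in\Gamma$ to $\psi x\psi^{-1}$, extended by the identity
outside $W$. By fullness this is a homomorphism $\Gamma\to\Gamma_W$. It fixes
$f_0$, since $\psi$ is the identity on $\supp(f_0)$. Hence $f_0\in(\Gamma_W)'$.

\smallskip
\emph{Step 3: making $W$ wander.}
Choose small sets $W\subsetneq A\subsetneq D$. By extreme proximality and Lemma
\ref{lem:ext}, there are $l,s\in\Gamma'$ such that
\[
l(D)\subseteq U,\qquad s(A)\subseteq A\smallsetminus W,\qquad
s=\mathrm{id}\ \text{ on } C\smallsetminus D.
\]
(For $s$, apply the lemma on the small set $A\cup(C\smallsetminus D)$.) Put
$h=l^{-1}gl$, so that $D$ and $h(D)$ are apart, and put
$t=[s,h]=s\cdot\cj h{s^{-1}}$. The two factors of $t$ are supported in $D$ and
$h(D)$, so they commute and $t^2=[s^2,h]$. Therefore each of $t$ and $t^{-2}$ is
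a product of two $\Gamma'$-conjugates of $g^{\pm1}$. Also, $t$ agrees with $s$
on $A$, so $t^i(W)\subseteq A\smallsetminus W$ for all $i\geq1$. Hence $W$ is
wandering for $t$.

\smallskip
Lemma \ref{lem:key} now gives
\[
f=g_0\,[u,t][v,t]=g_0\cdot\cj ut\cdot\cj{t^{-1}v}t\cdot t^{-2}.
\]
Since $t$ is supported in the small set $D\cup h(D)$, Lemma \ref{lem:ext} lets
us take $u,v\in\Gamma'$. The right-hand side is then a product of $1+2+2+2=7$
conjugates of $g^{\pm1}$ in $\Gamma'$. Finally, $\Gamma'$ is not abelian, as
$[s,h]\neq1$. So we may run the argument with $g$ a nontrivial commutator of
elements of $\Gamma'$, and the middle expression then consists of three such
commutators.
\end{proof}

\section{Trees, Neretin groups and Higman--Thompson groups}\label{sec:trees}

It remains to check extreme proximality in the examples. This part is standard
(compare \cite{Ti} and \cite[Theorem 6.4]{GG}) and is included for completeness.

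Deleting an edge from a tree $T$ leaves two \textbf{halftrees} $A$ and $A^*$.
The sets of ends $\partial A$ form a basis for the topology of the boundary
$\partial T$.

\begin{corollary}\label{cor:tree}
Let $T$ be a tree without leaves such that $\partial T$ is a Cantor set. If\/
$\Gamma$ acts on $T$ with no invariant proper subtree and no fixed end, then
$\full\Gamma'$ is seven-uniformly simple and has commutator width at most three.
\end{corollary}

\begin{proof}
Let $A$ be a halftree, cut off by an edge $e$.

(a) \emph{Every halftree $B$ properly contains a translate of $A$ or of $A^*$.}
Let $w$ be the vertex of $B$ adjacent to $B^*$. The subtree $B^*\cup\{w\}$ is
proper, as $w$ is not a leaf, while the convex hull of the orbit of $e$ is all
of $T$. So some translate of $e$ lies in $B$. Take the side of that edge which
misses $w$.

(b) \emph{$A^*$ contains a translate of $A$.}
By (a) we may assume that $\gamma(A^*)\subsetneq A^*$ for some
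$\gamma\in\Gamma$. The halftrees $A_n=\gamma^{-n}(A)$ then decrease strictly, so
they shrink to an end $\omega$. Take $\eta\in\Gamma$ with
$\eta(\omega)\neq\omega$. For large $n$ the halftrees $A_n$ and $\eta(A_n)$ are
disjoint, which means that $\gamma^n\eta\gamma^{-n}(A)\subseteq A^*$.

By (a) and (b), any halftree $A$ can be moved into any halftree $B$. Given small
$P,Q\subset\partial T$, choose these so that $P\subseteq\partial A$ and
$\partial B\subsetneq Q$. This shows that $\Gamma$, and hence the full group
$\full\Gamma$, is extremely proximal. Theorem \ref{thm:Cantor} applies.
\end{proof}

Fix $q\geq2$ and $r\geq1$. The \textbf{Neretin group} $N_q$ \cite{Ne} is
$\full{\aut(T_q)}$, where $T_q$ is the $(q+1)$-regular tree. A \textbf{cone} in
the Cantor set $\{1,\dots,r\}\times\{1,\dots,q\}^{\mathbf N}$ consists of all
sequences with a given nonempty prefix. A bijection between two partitions into
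cones defines a homeomorphism by replacement of prefixes, and these
homeomorphisms form the \textbf{Higman--Thompson group} $G_{q,r}$ \cite{Br}.

\begin{corollary}
The groups $N_q'$ and $G_{q,r}'$ are seven-uniformly simple and have commutator
width at most three.
\end{corollary}

\begin{proof}
The group $\aut(T_q)$ is transitive on vertices and fixes no end, so Corollary
\ref{cor:tree} covers $N_q'$.

The group $G_{q,r}$ is full, by compactness. Given small $P$ and $Q$, take a
partition into cones in which $P$ is a union of, say, $m$ cones, and a second
one with more than $m$ cones inside $Q$. Both have size congruent to $r$ modulo
$q-1$, and subdividing a cone adds $q-1$ to the size. So we can equalise the
sizes, subdividing only outside $P$ in the first partition. A bijection which
takes the $m$ cones of $P$ to cones inside $Q$ defines $\gamma\in G_{q,r}$ with
$\gamma(P)\subsetneq Q$. Theorem \ref{thm:Cantor} applies.
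\end{proof}

\end{document}
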